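# Generically regular rotating AdS black holes in Gauss-Bonnet gravity and nonlinear electrodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known regular black holes of minimally coupled nonlinear electrodynamics require a relation between mass and charge. We prove that rotation can remove this requirement in five-dimensional Einstein-Gauss-Bonnet gravity. Starting from a charged AdS black hole of Hyun and Nam, we deform their electrodynamics without changing its static solutions or its weak-field limit. In the resulting fixed theory, every nearby member of a family of black holes with two equal angular momenta is regular, provided the spin is nonzero. It is geodesically complete, has bounded curvature and fields, and has no inner horizon. Mass, charge and spin are independent. The first law holds within this regular family, which can be placed around a Van der Waals critical point. The deformation is obtained by an inverse construction and violates the null energy condition inside the horizon.

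## I. Introduction

Black holes have a temperature and an entropy [1]. In anti-de Sitter (AdS) space, charged black holes undergo a liquid-gas transition [2], which has Van der Waals exponents when the cosmological constant is read as a pressure [3]. These results concern the exterior. The interior is usually singular.

Nonlinear electrodynamics can remove the singularity [4]. Hyun and Nam [5] coupled an exponential model to five-dimensional Einstein-Gauss-Bonnet gravity and studied its static AdS black holes. At fixed couplings, such a black hole is regular only when its mass takes one value determined by its charge. Their first law and their $P-V$ criticality therefore refer to a family whose generic member is singular.

This restriction is not special to their model. For static spherical solutions in four dimensions, Bokulić, Jurić and Smolić [6] proved that a regular centre forces a mass-charge relation for any Lagrangian built from the two field invariants. Toshmatov et al. [7] find the same relation in higher dimensions, and stress that the first law compares a regular black hole with singular neighbours. Further obstructions are given in Refs. [8,9].

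The known ways around the relation enlarge the theory. They use nonminimal couplings [10], an infinite tower of curvature terms [11], or a phantom scalar [12]. The last option gives "black universes", whose interior expands to de Sitter space, an idea that goes back to Ref. [13]. In spherical symmetry nonlinear electrodynamics alone cannot produce the necessary bounce [14].

Here we keep the gravitational action and the field content of Ref. [5], and give up spherical symmetry. Rotation induces a magnetic field. We choose the electrodynamics so that this field, however weak, is amplified behind the horizon and produces a black universe. Near a given static solution, regularity then holds on an open and dense set of masses, charges and spins. We know of no earlier example with a single minimally coupled gauge field as the only matter. Rotating exteriors with equal angular momenta have been found numerically in related theories [15,16]. We prove the existence statement that we need.

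Section II states the theorem and constructs the exterior. Section III constructs the electrodynamics and proves regularity. Sections IV and V treat the first law and criticality, and Sec. VI concludes. We set $G_N=\hbar=c=k_B=1$.

## II. The black hole solutions

### A. The theory and the main result

We use the first-order form of nonlinear electrodynamics [17],

$$I=\int d^5x\sqrt{-g}\left[\frac{\mathcal R-2\Lambda+\alpha\mathcal L_{GB}}{16\pi}-\frac1{4\pi}\Big(\tfrac12P^{\mu\nu}F_{\mu\nu}+W\Big)\right],\tag{1}$$

with $F=dA$, $\Lambda=-6/l^2$ and $0\le 8\alpha<l^2$. The matrix $P^\mu{}_\nu P^\nu{}_\rho$ has eigenvalues $D^2,D^2,-H^2,-H^2,0$, and $W$ is a function of these two invariants. It is minus the function $\mathcal H$ of Ref. [5], whose model is

$$W_0=s\exp(-k_0s^{1/3}),\qquad s=\tfrac12(D^2-H^2).\tag{2}$$

We allow $k_0=0$, which is Maxwell theory. The static solutions [5] have $D=q/r^3$, $H=0$ and metric function

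$$f=1+\frac{r^2-Z}{4\alpha},\qquad Z=\sqrt{\kappa^2r^4+8\alpha\mu},\qquad \mu=m+\frac{q^2}{3k}\big[\exp(-k/r^2)-1\big].\tag{3}$$

Here $\kappa^2=1-8\alpha/l^2$ and $k=k_0(q^2/2)^{1/3}$, with limits understood at $\alpha=0$ or $k=0$. These solutions are singular unless $m=q^2/3k$.

Call a static black hole *admissible* if $q>0$, the largest zero $r_+$ of $f$ is simple, and

$$r_+^2>k/3,\qquad 32\alpha q^2\le3\kappa^2r_+^6 .\tag{4}$$

At any given charge, all sufficiently large black holes are admissible.

**Theorem.** *Fix $\alpha$, $k_0$ and an admissible static black hole with parameters $(M_0,Q_0,l_0)$. There are a single-valued Lorentz-invariant function $W$ and a neighbourhood $\mathcal U$ of $(M_0,Q_0,0,l_0)$ in the space $(M,Q,J,l)$ with the following properties.*

1. *$W=W_0$ for weak fields and for $H=0$. In particular, all solutions (3) remain solutions.*
2. *Each point of $\mathcal U$ labels an asymptotically AdS black hole with angular momenta $J_1=J_2=J/2$. Its exterior depends analytically on the parameters, lies in the region where $W=W_0$, and equals (3) at $J=0$.*
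3. *If $J\ne0$, the black hole extends to a smooth, geodesically complete solution without an inner horizon. All polynomial invariants of the curvature, $F$ and $P$ are bounded, and the interior approaches de Sitter space.*

The function $W$ is smooth except on part of the set $D^2=H^2$, where it inherits the cube root in (2).

### B. Field equations

Write the unit three-sphere in Hopf form as $\sigma^2+g_2$, with $d\sigma=2\omega_2$ and $\omega_2$ the area form of $g_2$. We take

$$\begin{aligned}ds^2&=-b\,dt^2+\frac{N^2dx^2}{b}+C^2(\sigma-w\,dt)^2+R^2g_2,\qquad A=a_t\,dt+a\,\sigma,\\ P&=N\,dx\wedge\Big[\frac qv\,dt+\frac{Cz}{bR^2}(\sigma-w\,dt)\Big]+HR^2\omega_2,\qquad v=CR^2 ,\end{aligned}\tag{5}$$

with all functions depending on $x$. Up to gauge, this is the general configuration invariant under time translations, $U(2)$, and the reflection $(t,\sigma)\to(-t,-\sigma)$ combined with charge conjugation. Its field equations follow from the reduced Lagrangian, which in units of $\pi/8$ is

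$$\begin{aligned}L={}&\frac1N\Big[b'\Sigma'+b(4RR'C'+2CR'^2)+\tfrac12ZC^3w'^2\Big]-\frac{4\alpha bb'C'R'^2}{N^3}+2NU\\&+4\big[q(a_t'+wa')-za'-Nv(W+HB)\big].\end{aligned}\tag{6}$$

The first line is Eq. (2.11) of Ref. [16], with $\alpha\to4\alpha$ and a cosmological term added. We have defined

$$\begin{gathered}\Sigma=CR^2+4\alpha\Big(4C-\frac{C^3}{R^2}\Big),\qquad Z=R^2+4\alpha\Big(4-\frac{3C^2}{R^2}-\frac{bR'^2}{N^2}\Big),\\ U=4C-\frac{C^3}{R^2}-\Lambda CR^2,\qquad D^2=\frac{q^2}{v^2}-\frac{z^2}{bR^4},\qquad B=\frac{2a}{R^2}.\end{gathered}\tag{7}$$

The static solution is $C=R=r=r_++x$, $N=1$, $b=f$, $a=z=w=H=0$, and then the two definitions of $Z$ agree.

The $a_t$ equation makes $q$ constant, and the $H$ equation is $B=-W_H$. Put $E=W_D$, $e=E/D$ and $\rho=W+HB$. Where $W_{HH}\neq0$, $\rho$ is a smooth function of $(D,B)$ with $d\rho=E\,dD+H\,dB$. The $w$, $z$ and $a$ equations give

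$$w'=\frac{4Nj}{ZC^3},\qquad a'=\frac{NCe\,z}{bR^2},\qquad z'=2NCH+\frac{4Nqj}{ZC^3},\qquad j\equiv qa-j_0,\tag{8}$$

with $j_0$ constant. Eliminating $w$ replaces the terms of $L$ that contain it by $-8Nj^2/(ZC^3)$. The stresses enter through

$$X=-\frac{ez^2}{bR^4},\qquad X_0=\frac{eq^2}{v^2},\qquad Y=HB .\tag{9}$$

Given (8), the chain rule $\rho'=ED'+HB'$ is equivalent to

$$\rho'=-X\Big(\frac{b'}{2b}+\frac{2R'}R\Big)-X_0\frac{v'}v-2Y\frac{R'}R-\frac{4qja'}{vZC^3}.\tag{10}$$

We use the gravitational equations in two forms.

**Away from the horizon.** Let $\tau$ be proper length or time along $x$, and let $\iota=\operatorname{sgn}b$. Let $h_1,h_2,h_3$ be the logarithmic $\tau$ derivatives of $\sqrt{|b|},C,R$. Apart from the term $za'$, the Lagrangian is $\sqrt{|b|}\,v\,\mathcal L\,d\tau$, where

$$\mathcal L=2\iota\Big[\frac{Z}{R^2}h_1h_2+2\Big(1+\frac{4\alpha C^2}{R^4}\Big)h_1h_3+2h_2h_3+h_3^2\Big]+\frac8{R^2}-\frac{2C^2}{R^4}-2\Lambda-\frac{8j^2}{ZC^4R^2}-4\rho .\tag{11}$$

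On spherical configurations with $j=0$, its Hessian in the $h_i$ has determinant $48\iota(Z/R^2)^2(1-4\iota\alpha h_1h_3)$. For a static-type solution the last factor is $(dZ/dR)/2R$. The equations are therefore a regular ODE near any such solution with $Z>0$ and $dZ/dR>0$.

At $R=\infty$ with constant $\rho$, they reduce to $\sum_k\mathcal L_{ik}\dot h_k+\Theta\mathcal L_i=\nu_i\mathcal L$. Here $\nu=(1,1,2)$, $\Theta=\sum\nu_ih_i$, and subscripts on $\mathcal L$ denote $h$ derivatives. At a vacuum $h_i=h$ we have $\mathcal L_i=\nu_i\mathcal L/\Theta$, so the linearization is

$$\delta\dot h_i=-4h\,\delta h_i .\tag{12}$$

**Near the horizon.** Set $N=1$. The $C$ and $R$ equations are

$$\Sigma_Cb''+(b\Pi_C)'=G_C,\qquad \Sigma_Rb''+(b\Pi_R)'=G_R,\tag{13}$$

where subscripts on $\Sigma$ and $U$ denote partial derivatives and

$$\begin{aligned}\Pi_C&=4RR'-4\alpha b'R'^2,\\ \Pi_R&=4RC'+4CR'-8\alpha b'C'R'-\frac{64\alpha j^2R'}{Z^2C^3},\\ G_C&=2bR'^2+2U_C-4R^2(\rho-X_0)-\partial_C\frac{8j^2}{ZC^3},\\ G_R&=4bR'C'+2U_R-8CR(\rho-X_0-X-Y)-\partial_R\frac{8j^2}{ZC^3}.\end{aligned}$$

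The $N$ equation is the constraint

$$b'\Sigma'+b(4RR'C'+2CR'^2)-12\alpha bb'C'R'^2+\frac{8j^2(Z-8\alpha bR'^2)}{Z^2C^3}=2U-4v\rho .\tag{14}$$

By reparametrization invariance, the $b$ equation follows from the others wherever $b'\ne0$.

Define $p=b'\Sigma_C+b\Pi_C$ and $\xi=\Sigma_R\Pi_C-\Sigma_C\Pi_R$. Then (13) becomes

$$p'=b'(\Sigma_C)'+G_C,\qquad (b\xi)'=\Sigma_RG_C-\Sigma_CG_R+b\big[(\Sigma_R)'\Pi_C-(\Sigma_C)'\Pi_R\big].$$

At $b=j=0$ and $C=R=r_+$, with $Z_+=r_+^2+4\alpha$,

$$p=Z_+b',\qquad \xi=4Z_+(R'-C')(r_+-2\alpha b'R'),\qquad 4r_+^3\rho=2U-Z_+b'(C'+2R').\tag{15}$$

Let $\beta=f'(r_+)>0$, and consider the segment of such states with $b'=\beta$ and $C'=R'\in[-1,1]$. On it, $r_+-2\alpha\beta R'\ge Z'(r_+)/2>0$. Hence $(p,\xi,\rho)$ determine $(b',C',R')$ analytically in a compact neighbourhood $\mathcal N$ of the segment. With $\Psi=(b,p,C,R)$, the equations in $\mathcal N$ take the form

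$$\Psi'=\mathcal F,\qquad (b\xi)'=\mathcal G+b\,\mathcal G_1 .\tag{16}$$

The right-hand sides are analytic in $\Psi,\xi,\rho,j,X,X_0,Y$, and $\mathcal G$ does not depend on $b$, $p$ or $\xi$. At $C=R=r_+$ and $j=0$ one finds $\mathcal G=-8Z_+r_+^2(X+Y)$.

### C. The exterior

Here $W=W_0$. On the static exterior $e=(1-k/3r^2)\exp(-k/r^2)$, which is positive by (4), and $W_{HH}=-e$.

We use a standard fact about Fuchsian systems. Let $\mathsf A$ be diagonalizable with non-negative eigenvalues, and let $\mathsf F$ be analytic. For each $y_0\in\ker\mathsf A$, the system

$$\zeta\,\frac{dy}{d\zeta}+\mathsf Ay=\zeta\,\mathsf F(\zeta,y)$$

has a unique analytic solution with $y(0)=y_0$, and it depends analytically on $y_0$ and on parameters. Indeed, $y=y_0+\zeta\int_0^1t^{\mathsf A}\mathsf F(t\zeta,y(t\zeta))\,dt$ is a contraction on bounded holomorphic functions in a small disc.

**At the horizon**, put $z=b\chi$ and use $b$ as the independent variable. The variables $(p,C,R,a)$ have analytic derivatives. The variable $\xi$ obeys $b\,d\xi/db+\xi=g(p,C,R,a)+O(b)$, and $\chi$ obeys an equation of the same form. Subtracting these leading values from $\xi$ and $\chi$ gives a Fuchsian system. We fix the scale of $t$ by $b'(0)=\beta$ and obtain solutions analytic across $x=0$. They are labelled by the horizon values of $C/R$, $a$ and the area radius $r=v^{1/3}$, the last of which we again call $r_+$.

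**At infinity**, eliminate $h_1$ with the constraint. Let $\zeta=R^{-2}$ and $\ell^2=l^2(1+\kappa)/2$, and substitute

$$h_{2,3}=(\ell^{-2}+\zeta)^{1/2}+\zeta^2\tilde h_{2,3},\qquad \frac CR=1+\zeta^2\tilde c,\qquad a=\zeta\tilde a,\qquad z=\frac{\sqrt b}{R}\,\tilde z .$$

Pure AdS corresponds to $\tilde h_i=\tilde c=0$. In the equations for $h_i$, the ratio $C/R$ appears only multiplied by $\zeta$, and matter and rotation contribute $O(\zeta^3)$. The quantity $s^{1/3}$ is $\zeta$ times an analytic function when $\tilde z$ is small. Equations (8) and (12) then give, with $\partial=\zeta\,d/d\zeta$,

$$\partial\tilde h_{2,3}=O(\zeta),\quad \partial\tilde z=O(\zeta),\quad \partial\tilde a+\tilde a+\tfrac\ell2\tilde z=O(\zeta),\quad \partial\tilde c+2\tilde c+\tfrac\ell2(\tilde h_2-\tilde h_3)=O(\zeta).\tag{17}$$

This Fuchsian system yields asymptotically AdS solutions labelled by the values of $\tilde h_2,\tilde h_3,\tilde z$ at $\zeta=0$.

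**Matching.** At an intermediate $r$ we match the five quantities $C/R$, $h_2$, $h_3$, $a$ and $z/\sqrt b$. The five unknowns are the three labels at infinity and the horizon values of $C/R$ and $a$. The parameters are $(r_+,q,j_0,l)$.

Linearize about the static solution and put $\gamma=C/R-1$. Take $2C$ times the first equation of (13) minus $R$ times the second. This combination and (8) give

$$(r^2Z'f\gamma')'=8rZ''\gamma,\tag{18}$$

$$\Big(\frac{rfa'}{e}\Big)'=\frac{4a}{er}+\frac{4q(qa-j_0)}{Zr^3}.\tag{19}$$

Equation (18) is the lowest tensor-mode equation of Gauss-Bonnet gravity [18].

On the exterior, $\mu>0$, $\mu'>0$ and $\mu''\ge-3\mu'/r$. Hence $Z'>0$. Moreover, $n=2\alpha\mu'/(\kappa^2r^3)$ is at most $1/8$ by (4), so

$$4Z^3Z''=2Z^2(Z^2)''-[(Z^2)']^2\ge8\kappa^4r^6\big[3(1-n)-2(1+n)^2\big]>0 .$$

A null vector of the matching Jacobian is a linearized solution with $j_0=0$ that is regular at the horizon and has $\gamma=O(r^{-4})$ and $a=O(r^{-2})$. Multiply (18) by $\gamma$ and (19) by $a$, and integrate. The boundary terms vanish, so $\gamma=a=0$. What remains is spherically symmetric and is therefore a change of $m$ in (3), which is excluded at fixed $r_+$. The implicit function theorem now gives an analytic family of exteriors.

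We normalize $t$ so that $b\sim r^2/\ell^2$, and set $w(\infty)=a_t(\infty)=0$. The charges are

$$M=\frac{3\pi}8m,\quad Q=\frac\pi2q,\quad J=\frac\pi2j_0,\qquad\text{where}\quad |\nabla r|^2=\frac{r^2}{\ell^2}+1-\frac{m}{\kappa r^2}+O(r^{-4}).\tag{20}$$

Since $\partial m/\partial r_+=\beta Z_+>0$ on the static solution, $(M,Q,J,l)$ are local coordinates on the family.

We also need the sign of $a$. Write $a=j_0(a_1+o(1))$, where $a_1$ solves (19) with $j_0=1$ and decays at infinity. If $a_1(r_+)\le0$, then $a_1$ has a non-positive minimum on $[r_+,\infty)$. There the left side of (19) is non-negative and the right side is negative. This contradiction shows that $a_1(r_+)>0$.

## III. Regularity of the black holes

By the symmetry $(a,z,w,H,j_0)\to-(a,z,w,H,j_0)$, it suffices to treat $j_0>0$. We first prescribe $e$ and $H$ along one interior trajectory. Equations (8), (10) and (16) then form a closed system. Afterwards we construct a function $W$ that reproduces this trajectory.

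Three small constants are chosen in the order $\varepsilon,\eta,\theta_0$, and the neighbourhood $\mathcal U$ is chosen last. The letter $K$ denotes constants independent of the small quantity currently being chosen.

### A. The de Sitter end

The static horizon is the end $R'=1$ of the segment in $\mathcal N$, with $\rho=\rho_+$. Let $\rho_*>\rho_+$ be the value at the other end, $R'=-1$, and put $\lambda=(\Lambda+2\rho_*)/6$. Equation (15) gives $4\lambda r_+^3=2r_++\beta Z_+$, so $2\lambda r_+^2>1$.

With $\rho\equiv\rho_*$ and $j=X=X_0=Y=0$, the solution starting from this end is

$$C=R=r_+-x,\qquad R^2(1-b)+2\alpha(1-b)^2=r_+^2+2\alpha+\lambda(R^4-r_+^4).\tag{21}$$

For $R>r_+$ the right-hand side exceeds $R^2+2\alpha$, so $b<0$. Also, $Z^2$ equals $R^4$ plus $8\alpha$ times that right-hand side, so $Z$ increases with $R$. Thus (21) expands forever, and $h_i\to h_\infty>0$ with $h_\infty^2+2\alpha h_\infty^4=\lambda$.

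At late times we shall use

$$W_\infty=\rho_\infty-\tfrac12(|H|-H_\infty)^2 ,\tag{22}$$

an analogue of a ghost condensate [19]. For $H>0$ it gives $e=0$, so $a$ and $j$ are constant, and

$$H=H_\infty+B,\qquad \rho=\rho_\infty+H_\infty B+\tfrac12B^2 .$$

**Lemma 1.** *Fix $x_*>0$. Consider the equations (11) with this $\rho$. Suppose the data at $x=-x_*$ are close to those of (21), and $(l,\rho_\infty,H_\infty a,a,j)$ is close to $(l_0,\rho_*,0,0,0)$. Then the solution exists for all later $\tau$, $R$ increases throughout, and the three $h_i$ converge exponentially to a common positive value.*

*Proof.* The equations form a smooth autonomous system for $h_1,h_2,h_3$ and the three variables $R^{-2}$, $C^2/R^4$ and $j^2/(CR)^4$. The last three have logarithmic derivatives $-2h_3$, $2h_2-4h_3$ and $-4(h_2+h_3)$. Together with (12), this shows that the de Sitter point is a hyperbolic sink. It persists under small changes of the parameters, and its basin is open. Solution (21) lies in that basin and has $h_3>0$. ∎

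This is a local form of the cosmic no-hair theorem [20].

### B. Reversing the contraction

We now join the static solution to the basin of Lemma 1 across a thin layer just inside the horizon. Put $u=-x/\eta$, and define $u_*$ by $\varepsilon\ln u_*=2r_+^3(\rho_*-\rho_+)$. Choose two smooth profiles:

- $\hat z(u)$ is convex and vanishes precisely for $u\le2$. It equals $u^2$ on $[5,u_*]$ and has constant slope $3u_*$ for $u\ge2u_*$.
- $\hat a(u)$ vanishes for $u\le5$ and is $\varepsilon$ times a fixed function on $[5,6]$. It equals $-\varepsilon/u$ on $[6,u_*]$, obeys $0\le\hat a_u\le\varepsilon/u^2$ for $u\ge6$, and is constant for $u\ge2u_*$. This constant is negative.

Start at $u=1$ from the static solution, with $j_0=0$, and prescribe

$$e=-\frac{\beta r_+u\,\hat a_u}{\hat z}\quad(\text{zero for }u\le5),\qquad H=\frac{\hat z_u}{2r_+\sqrt\eta}+B .\tag{23}$$

For $1\le u\le3u_*$, use the variables $b/\eta$, $p$, $C$, $R$, $\xi$, $\rho$, $a/\sqrt\eta$ and $z/\sqrt\eta$. Equations (8), (10) and (16) are then a regular ODE in $u$, smooth in $\sqrt\eta$ down to $\eta=0$. At $\eta=0$ the solution has $C=R=r_+$, $b/\eta=-\beta u$, $a/\sqrt\eta=\hat a$ and $z/\sqrt\eta=-\hat z$, and

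$$X=-\frac{\hat z\hat a_u}{r_+^3},\quad Y=\frac{\hat z_u\hat a}{r_+^3},\quad u\rho_u=-\frac X2,\quad \beta(u\xi)_u=-8Z_+r_+^2(X+Y).\tag{24}$$

The profiles give $|X|,|Y|\le K\varepsilon$, and therefore $|\xi|\le K\varepsilon$. On $[6,u_*]$ we have $u\rho_u=\varepsilon/2r_+^3$, and the other intervals change $\rho$ by $O(\varepsilon)$. So $\rho$ moves from $\rho_+$ to $\rho_*+O(\varepsilon)$, and the state stays inside $\mathcal N$. By (15), $R'$ moves from $1$ to $-1+O(\varepsilon)$, which reverses the contraction. The same statements hold for small $\eta>0$.

For $u\ge2u_*$, the prescription (23) is the theory (22), with $H_\infty=3u_*/(2r_+\sqrt\eta)$ and $\rho_\infty=\rho_*+O(\varepsilon)$. There $X=X_0=0$, while $\rho-\rho_*$, $Y$ and $j$ are $O(\varepsilon)$ as long as the state stays in $\mathcal N$.

Let $\Delta$ be the largest deviation of $(\Psi,\xi)$ from (21) between $u=3u_*$ and a later point $x$. Integrate (16), using $|b|\ge\beta|x|/2$ and the independence of $\mathcal G$ from $\xi$. For small $\eta$ this gives

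$$\Delta\le K\varepsilon+K|x|\Delta ,$$

with $K$ independent of $\varepsilon$ and $\eta$. Hence $\Delta\le2K\varepsilon$ up to some $x=-x_*$, where $x_*$ is independent of $\varepsilon$. We fix $\varepsilon$ small enough for Lemma 1 to apply.

For small $\eta$ the trajectory has two further properties.

**(a) $D_u>0$ on $[1,3u_*]$.** For $u\ge5$, $D^2$ converges in $C^1$ to $q^2/r_+^6+\hat z^2/(\beta r_+^4u)$, whose derivative is positive by convexity. For $u\le5$, $v$ strictly decreases and $j=0$. There $z'=2CH$ with $H\ge0$ non-decreasing in $u$, so $|z_u|\ge(1-o(1))|z|/u$. Hence $z^2/(|b|R^4)$ is non-decreasing.

**(b) $H<H_2\equiv H(2u_*)$ for $u<2u_*$, and $H$ strictly increases afterwards.** For $u\ge u_*$, $R$ increases, $a$ is negative and non-decreasing, and $\hat z_u$ is non-decreasing. So $H$ strictly increases there. For $u\le u_*$, the bound $\hat z_u\le2u_*$ leaves a gap of order $\eta^{-1/2}$ below $H_2$.

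We now fix $\eta$, small enough that also $a_1>0$ and $e>0$ on the static background for $-\eta\le x\le0$.

### C. Triggering by arbitrarily small rotation

Let $D_1$ be the static value of $D$ at $x=-\eta$, and put $\theta=D-D_1$. Let $\phi(\theta/\theta_0)$ rise smoothly from $0$ at $\theta\le-2\theta_0$ to $1$ at $\theta\ge-\theta_0$. For small $|H|$ define

$$W_{\rm on}=(1-\phi)W_0+\phi\Big[W_0(D,0)+\tfrac12\theta H^2-\tfrac14H^4\Big].\tag{25}$$

This is a Landau pitchfork: $B=H^3-\theta H$ for $\theta\ge-\theta_0$. A static solution stays at $H=0$, whereas a rotating one follows the upper branch.

**Lemma 2.** *Let $\theta_0$ be small. For parameters close to the static ones and $j_0>0$, the solution of Sec. II C continues smoothly in the theory (25) up to $\theta=2\theta_0$. As the parameters tend to the static ones, it converges uniformly to a unique limit. This limit is static for $\theta\le0$. For $\theta>0$ it is smooth and has $|B|\le\theta^{3/2}/4$ and $\sqrt{2\theta/3}\le H\le2\sqrt\theta$.*

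*Proof.* Near the static solution $D'\ne0$, so we use $\theta$ as the independent variable. The right-hand sides of (8), (10) and (16) are smooth in the state, $e$ and $H$, and remain bounded in what follows. In particular,

$$|a_\theta|\le K|z|,\qquad |z_\theta|\le K(H+|a|+j_0).$$

At $\theta=-2\theta_0$, the ratio $a/j_0$ lies between positive constants and $|z|\le Kj_0$.

For $\theta<0$, Eq. (25) gives $W_{HH}<0$ and $0<H\le\min(B/|\theta|,B^{1/3})$. While $a$ remains comparable to $j_0$, it follows that $|z|\le Kj_0[1+\ln(2\theta_0/|\theta|)]$. Thus $a$ changes by at most $K\theta_0j_0$, and its value $a_0$ at $\theta=0$ is comparable to $j_0$. Also $H\le Kj_0^{1/3}$, so $|z(0)|\le K\theta_0j_0^{1/3}$ for small $j_0$.

For $\theta>0$, assume provisionally that

$$|a-a_0|\le\tfrac12a_0+\tfrac1{10}r_+^2\theta^{3/2}.$$

Then $B\ge-\theta^{3/2}/4$. The largest root of $H^3-\theta H=B$ therefore satisfies

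$$\sqrt{2\theta/3}<H\le\sqrt\theta+|B|^{1/3},\qquad \partial B/\partial H>\theta .$$

It follows that $|z|\le K\theta_0(j_0^{1/3}+\sqrt\theta)$. Integrating and using Young's inequality,

$$|a-a_0|\le K\theta_0\,\theta\,(j_0^{1/3}+\sqrt\theta)\le K\theta_0(j_0+\theta^{3/2}).$$

For small $\theta_0$ this improves the assumption, so the solution reaches $\theta=2\theta_0$.

As the parameters tend to the static ones, $a$, $z$ and $H$ tend uniformly to zero for $\theta\le0$. For $\theta\ge0$, the Arzelà–Ascoli theorem gives subsequential limits. Each has static data at $\theta=0$ and satisfies $|B|\le\theta^{3/2}/4$.

Take two such limits. Let $\Delta$ be the supremum of the difference of their states, and $\Delta_H$ that of their values of $H$. Since $a_\theta$ is proportional to $z$, their values of $B$ differ by at most $K\theta(\Delta+\theta_0\Delta_H)$. Dividing by $\partial B/\partial H>\theta$ gives $\Delta_H\le K(\Delta+\theta_0\Delta_H)$. The equations also give $\Delta\le K\theta_0(\Delta+\Delta_H)$. Both differences therefore vanish for small $\theta_0$. ∎

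Let $H_1$ be the value of $H$ on the limit solution at $\theta=\theta_0$. Between $\theta_0$ and $2\theta_0$, interpolate $e$ and $H$ smoothly from this solution to the prescription (23), with the constant $H_1$ added to $H$ and hence to $H_\infty$. Continue with that prescription afterwards. We call the result the *reference trajectory*.

As $\theta_0\to0$ it converges to the trajectory of Sec. III B. For small $\theta_0$ it therefore satisfies (a), (b) and the hypothesis of Lemma 1. It also has $H>0$ for $\theta>0$. Indeed, up to $u=5$ we have $|B|\le K\theta_0^{3/2}\ll H_1$, and beyond that the first term of (23) dominates. We now fix $\theta_0$, small enough that also $D_1-3\theta_0>q/r_+^3$.

### D. The electrodynamics

By (a), the reference trajectory between $\theta=\theta_0/2$ and $u=3u_*$ traces a graph $\Gamma$ over the $D$ axis. Let $\bar H(D)$, $\bar B(D)$ and $\bar\rho(D)$ be the values along it. Define

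$$W_\Gamma=\bar\rho-\bar BH-\tfrac12(H-\bar H)^2 .\tag{26}$$

On $\Gamma$ we have $-\partial_HW_\Gamma=\bar B$ and $W_\Gamma+H\bar B=\bar\rho$. By (10), we also have $\partial_DW_\Gamma=\bar\rho_D-\bar H\bar B_D=E$. So $W_\Gamma$ reproduces the prescribed fields, and $\partial_H^2W_\Gamma=-1$. For $u\ge2u_*$, substitution shows that $W_\Gamma$ is identically $W_\infty$.

Now combine four functions with a partition of unity that is even in $H$:

- $W_{\rm on}$ on the box $-3\theta_0<\theta<\theta_0$ with $|H|$ small;
- $W_\Gamma$ on a thin tube around $\Gamma$ that avoids $H=0$, and its mirror image;
- $W_\infty$ on the strips $H_2<|H|<H_\infty+1$, $D^2>-1$;
- $W_0$ elsewhere.

Give $W_{\rm on}$ weight one around the solutions of Lemma 2 for $-2\theta_0\le\theta\le\theta_0/2$. Choose $H_3$ between $H_2$ and $H(3u_*)$. Give $W_0$ weight zero near $\Gamma$ and near the closed strip $\mathcal S=\{H_3\le H\le H_\infty+\frac12,\ D^2\ge0\}$.

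By (b), the strips meet $\Gamma$ only where $W_\Gamma=W_\infty$. Thus $W=W_\infty$ on $\mathcal S$. Wherever two of the functions overlap on $\Gamma$, they have the same value and gradient, and both have $W_{HH}<0$. The combined function $W$ has these properties too, so the reference trajectory solves the theory $W$.

The modifications are supported where $D^2+H^2>0$. There $D^2$ and $H^2$ are smooth Lorentz invariants of $P_{\mu\nu}$, so $W$ is a function of the required kind. It equals $W_0$ for weak fields, on $H=0$, and near the static exterior. This proves parts 1 and 2 of the theorem.

Now keep $W$ fixed and take any parameters sufficiently close to the static ones, with $j_0>0$. By Lemma 2, the solution reaches $\theta=\theta_0/2$ as close to the reference trajectory as we wish. From there to $x=-x_*$, the equations are a regular ODE near that trajectory, because $b\neq0$ and $W_{HH}<0$. By continuous dependence, the solution arrives inside $\mathcal S$, with $a<0$ and with data satisfying the hypothesis of Lemma 1.

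After that, $R$ increases and $H=H_\infty+2a/R^2$ increases towards $H_\infty$. The solution never leaves $\mathcal S$, so Lemma 1 applies for all later times. This defines $\mathcal U$.

### E. Completeness

At late times $\sqrt{|b|}$, $C$, $R$ and $|x|$ all grow at the same exponential rate in $\tau$. Hence $x$ covers the whole real line, and $b$ has only the simple zero at $x=0$. From (8), $w$ is bounded and $z=O(R^2)$. Therefore $D\to0$, $H\to H_\infty$ and $F\to0$.

Replace $\sigma$ by $\sigma-w(0)\,dt$ and introduce Kruskal coordinates $(\mathsf u,\mathsf v)$, with $\mathsf{uv}$ a smooth monotonic function of $x$. Since $w-w(0)$ and $z$ vanish at $x=0$, the metric, $F$ and $P$ extend smoothly. Their polynomial invariants are smooth functions of $x$. These have finite limits at both ends, by (17) and Lemma 1, and so are bounded.

With $N=1$, a geodesic of squared norm $-\varsigma$ obeys

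$$\dot x^2=(\mathcal E-wp_\sigma)^2-b\Big(\varsigma+\frac{p_\sigma^2}{C^2}+\frac{p_\perp^2}{R^2}\Big).\tag{27}$$

Here the dot is the affine derivative, and $\mathcal E$, $p_\sigma$ and $p_\perp^2$ are conserved. The right-hand side is at most $K(1+x^2)$, so $x$ and $\dot x$ stay bounded on finite affine intervals.

The products $\mathsf u\dot{\mathsf v}$ and $\mathsf v\dot{\mathsf u}$ are then bounded, because their sum and difference are fixed by $\dot x$ and $\mathcal E-wp_\sigma$. The geodesic equations for $\mathsf u$ and $\mathsf v$ are thus linear with bounded coefficients, and cannot blow up. The angular velocities are bounded as well. All geodesics are complete, which proves part 3. ∎

## IV. Thermodynamics

For the horizon at $x=0$, define

$$T=\frac{b'}{4\pi N},\qquad S=\frac{\pi^2}2\Sigma,\qquad \Omega=w,\qquad \Phi=-(a_t+wa).$$

The entropy is Wald's, and for $J=0$ it reduces to that of Ref. [5]. The first law follows from a reduced version of the Iyer–Wald argument [21].

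The Lagrangian (6) is multiplied by a constant when $N,w,a_t,z$ are multiplied by that constant and $b$ by its square. Let $p_b,p_C,\dots$ be its canonical momenta. On shell this symmetry gives $L=(2bp_b+wp_w+a_tp_{a_t})'$. Compare its variation with the general on-shell variation of $L$ at fixed $l$. It follows that

$$\mathcal K=2b\,\delta p_b+p_b\,\delta b+w\,\delta p_w+a_t\,\delta p_{a_t}-p_C\,\delta C-p_R\,\delta R-p_a\,\delta a$$

is independent of $x$. The momenta of the last three fields are $p_w=4j$, $p_{a_t}=4q$ and $p_a=4(qw-z)$. At the horizon, $p_C=b'\Sigma_C/N$ and $p_R=b'\Sigma_R/N$, so

$$\mathcal K=-\frac{b'}N\,\delta\Sigma-4\Phi\,\delta q-4\Omega\,\delta j_0 .$$

At infinity we use the area radius as coordinate. Only the deviations from AdS of relative order $r^{-4}$ contribute, and they do so linearly. They consist of a change of $m$ and a squashing at fixed area. The squashing drops out because $p_R=2p_C$ and $\delta p_b=0$ for it. The change of $m$ gives $\mathcal K=3Z\,\delta f\to-3\,\delta m$.

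Equate the two values. With the pressure $P=3/4\pi l^2$ and the volume $V=(\partial M/\partial P)_{S,Q,J}$, we obtain

$$dM=T\,dS+\Phi\,dQ+\Omega\,dJ+V\,dP .\tag{28}$$

For $J\neq0$, all four variations are independent and connect regular black holes of one electrodynamics.

## V. $P-V$ criticality and critical exponents

At $J=0$ the equation of state is [5]

$$P=\frac{3(r_+^2+4\alpha)}{4r_+^3}T-\frac3{8\pi r_+^2}+\frac{q^2}{8\pi r_+^6}\exp(-k/r_+^2),\qquad V=\frac{\pi^2}2r_+^4 .\tag{29}$$

A critical point has $\partial_VP=\partial_V^2P=0$. We call it nondegenerate if $\partial_V^3P\ne0$. The condition $\partial_T\partial_VP\neq0$ holds automatically.

**Corollary.** *Apply the theorem to an admissible static black hole at a nondegenerate critical point. Then for each small $J\ne0$ there is a critical point at which the black hole is regular, as are all nearby states, including both coexisting phases. The exponents of the specific heat, order parameter, compressibility and critical isotherm are $0$, $1/2$, $1$ and $3$.*

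*Proof.* By (29) and Sec. II C, $(T,V,Q,J)$ are analytic local coordinates on $\mathcal U$. The implicit function theorem continues the critical point to small $J$, with $\partial_V^3P$ and $\partial_T\partial_VP$ nonzero. These two conditions and the equal-area law implied by (28) give the last three exponents, as in Ref. [3]. The specific heat $C_V=T(\partial S/\partial T)_V$ is analytic, which gives the first. Regularity follows from part 3 of the theorem. ∎

The hypothesis holds for every $\alpha\ge0$ and $q>0$ when $k_0$ is small. To see this, set $k_0=0$. The critical radius then solves

$$q^2=\frac{r_c^4(r_c^2-12\alpha)}{5r_c^2+36\alpha}.$$

The right side has positive derivative for $r_c^2>12\alpha$, so the root is simple and the critical point is nondegenerate. With $y=\alpha/r_c^2<1/12$,

$$8\pi r_c^2P_c=\frac{3(1-4y)-(5+12y)q^2/r_c^4}{1+12y}\in(0,3),\qquad \frac{\alpha q^2}{r_c^6}=\frac{y(1-12y)}{5+36y}\le\frac1{240}.$$

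The first relation gives $\kappa^2>2/3$, so (4) holds strictly. Since $q^2<r_c^4$, the horizon is simple and outermost. All these properties persist for small $k_0$.

## VI. Conclusion

In the family of Hyun and Nam, regularity requires one condition on mass and charge. In the deformed theory constructed here, regularity fails in $\mathcal U$ only on the hypersurface $J=0$. The regular solutions rotate, have no point charge and no inner horizon, and can undergo a Van der Waals transition among themselves. There is no conflict with the theorems of Refs. [6,8], which assume spherical symmetry and a centre.

The result has limitations. It is an existence theorem and gives no closed-form metric. The function $W$ is built around a chosen static black hole, and we have not estimated the size of $\mathcal U$, which the construction makes small. In the layer $X<0$, so the null energy condition is violated, as it is in the core of the regular solution of Ref. [5]. We do not claim causality, well-posedness or stability for perturbations that break the symmetry of (5). Whether one theory can make all rotating charged black holes regular, and whether the mechanism works in four dimensions, remain open.
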